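\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Total positivity of the Fuss--Narayana\\ triangles and squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wang and Yang [Discrete Math. 341 (2018)] showed that the Narayana
triangles of types $A$ and $B$ are totally positive and that the
Narayana squares are strictly totally positive. They conjectured the
same for the Fuss--Narayana numbers, which count $m$-divisible
noncrossing partitions by rank.

We prove this conjecture for every $m$ and for both types. For the
triangles and their reversals we allow any real $m\geq1$ and determine
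exactly which minors are positive. The proofs rest on two criteria,
one for triangles and one for squares, in which each column is
generated with its own production matrix.

Finally, we treat some other arrays by the same method, among them the
Ap\'ery triangles, the face numbers of generalized cluster complexes,
and the squares attached to a class of exponential Riordan arrays.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fuss--Narayana numbers}

Let $m$ be a positive integer. The {\it Fuss--Narayana numbers} of
types $A$ and $B$ are
\begin{equation}\label{def+FN}
F_A(n,k)=\frac{1}{n+1}\binom{n+1}{k}\binom{m(n+1)}{n-k},\qquad
F_B(n,k)=\binom{n}{k}\binom{mn}{n-k}.
\end{equation}
The number $F_A(n,k)$ counts the noncrossing partitions of
$\{1,\ldots,m(n+1)\}$ into $n-k+1$ blocks, all of size divisible by
$m$; see Edelman \cite{Ede80}. More generally, Armstrong \cite{Arm09}
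attached a graded poset of $m$-divisible noncrossing partitions to
each finite Coxeter group, and (\ref{def+FN}) gives its rank numbers
for the groups $A_n$ and $B_n$. The case $m=1$ gives the Narayana
numbers of the two types.

We regard $\binom{y}{j}$ as a polynomial in $y$ for $j\geq0$ and as
zero for $j<0$. Thus (\ref{def+FN}) makes sense for real $m$, and both
numbers vanish for $k>n$. We also set them equal to zero for $k<0$.
For $F=F_A$ or $F=F_B$, we call
$$[F(n,k)]_{n,k\geq0},\qquad [F(n,n-k)]_{n,k\geq0},\qquad
[F(n+k,k)]_{n,k\geq0}$$
the {\it triangle}, the {\it reversed triangle} and the {\it square}
of $F$. For $m=2$ and type $A$, these three matrices begin with
$$\begin{bmatrix}1&&&\\2&1&&\\5&6&1&\\14&28&12&1\end{bmatrix},\qquad
\begin{bmatrix}1&&&\\1&2&&\\1&6&5&\\1&12&28&14\end{bmatrix},\qquad
\begin{bmatrix}1&1&1&1\\2&6&12&20\\5&28&90&220\\14&120&550&1820
\end{bmatrix}.$$
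This paper is about the signs of their minors.

\subsection{Total positivity}

Rows and columns are indexed by $\mathbb{N}=\{0,1,2,\ldots\}$. Given
$I=\{i_1<\cdots<i_r\}$ and $K=\{k_1<\cdots<k_r\}$, we write $M[I,K]$
for the minor of a real matrix $M$ with rows $I$ and columns $K$. The
empty minor equals $1$. The matrix $M$ is {\it totally positive} (TP)
if $M[I,K]\geq0$ for all $I,K$, and {\it strictly totally positive}
(STP) if all these inequalities are strict. If $M$ is lower
triangular, then $M[I,K]=0$ unless $i_h\geq k_h$ for every $h$. We say
that such a matrix is {\it $\Delta$STP} when all the remaining minors
are positive. Each of the three properties is preserved when rows and
columns are multiplied by positive numbers. The general theory can be
found in \cite{Kar68,Pin10}, and its combinatorial side in
\cite{Bre95,GV85}.

The total positivity of the Narayana triangle was conjectured by Chen,
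Liang and Wang \cite{CLW15} in type $A$, and by Pan and Zeng
\cite{PZ16} in type $B$. Wang and Yang \cite{WY18} proved both
conjectures and showed that the two Narayana squares are STP. They
then posed the following problem.

\begin{conj}[{\cite[Section 4]{WY18}}]\label{conj+WY}
For every positive integer $m$, the triangles and the reversed
triangles of $F_A$ and $F_B$ are TP, and the squares of $F_A$ and
$F_B$ are STP.
\end{conj}

The proof for $m=1$ in \cite{WY18} rescales rows and columns so that a
triangle becomes a Toeplitz matrix and a square becomes a Hankel
matrix. Classical results on multiplier sequences and on moment
sequences then apply. This reduction has since been used by Mao and
Shi \cite{MS26} for the Hoggatt triangles and squares, and by Zeng
\cite{Zen26} for an interpolation between the Narayana numbers of the
two types. It is not available for $m\geq2$, where the denominators in
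(\ref{def+FN}) contain the factorial of $(m-1)n+k+m$ or of $(m-1)n+k$.
To our knowledge, Conjecture \ref{conj+WY} has remained open for every
$m\geq2$.

\subsection{Criteria for triangles and squares}

Our main result proves Conjecture \ref{conj+WY}, in a stronger form
for the triangles.

\begin{thm}\label{thm+main}
Let $F$ be $F_A$ or $F_B$.
\begin{itemize}
\item[\rm (i)] For every real $m\geq1$, the triangle
$[F(n,k)]_{n,k\geq0}$ is $\Delta$STP.
\item[\rm (ii)] For every real $m\geq1$, the reversed triangle
$[F(n,n-k)]_{n,k\geq0}$ is $\Delta$STP.
\item[\rm (iii)] For every integer $m\geq1$, the square
$[F(n+k,k)]_{n,k\geq0}$ is STP.
\end{itemize}
\end{thm}

In each of the triangles, the quotient of two consecutive columns is a
rational function of the row index. Parts (i) and (ii) will follow
from a condition on the zeros and poles of these quotients.

\begin{thm}\label{thm+triangle}
Let $x_0<x_1<x_2<\cdots$ be real numbers. For each $i\in\mathbb{N}$,
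let
$$\rho_i(x)=\gamma_i\,\frac{\prod_{a\in\mathcal{A}_i}(x-a)}
{\prod_{b\in\mathcal{B}_i}(b-x)},$$
where $\gamma_i>0$ and $\mathcal{A}_i,\mathcal{B}_i$ are finite,
possibly empty, multisets of real numbers such that
\begin{itemize}
\item[\rm (i)] $a<x_{i+1}$ for all $a\in\mathcal{A}_i$;
\item[\rm (ii)] $b>x_n$ for all $b\in\mathcal{B}_i$ and all
$n\in\mathbb{N}$.
\end{itemize}
Then the lower triangular matrix
$$T=\left[\prod_{i=0}^{k-1}(x_n-x_i)\rho_i(x_n)\right]_{n,k\geq0}$$
is $\Delta$STP.
\end{thm}

Part (iii) is a special case of the next criterion.

\begin{thm}\label{thm+square}
Let $m$ be a positive integer and let $s>-1$ be real. For each
$i\in\mathbb{N}$, let $\pi_i(x)=\prod_{c\in\mathcal{C}_i}(x+c)$, where
$\mathcal{C}_i$ is a finite, possibly empty, multiset of real numbers
$c$ satisfying
\begin{equation}\label{cond+c}
c>0,\qquad (m-1)c\leq m(i+1)+s+1.
\end{equation}
Then the matrix
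$$S=\left[\binom{m(n+k)+s}{n}\prod_{i=0}^{k-1}\pi_i(n)\right]_{n,k\geq0}$$
is STP.
\end{thm}

Both proofs follow the same plan. We expand the columns in a basis in
which multiplication by the relevant functions of the row index acts
through TP matrices. For the triangles this is a Newton basis. For the
squares it is a basis of binomial coefficients, on which the row index
acts as a differential operator of first order.

Section 2 contains the lemma on production matrices that is common to
the two proofs. Theorem \ref{thm+triangle} and Theorem \ref{thm+main}
(i), (ii) are proved in Section 3. Theorem \ref{thm+square} and
Theorem \ref{thm+main} (iii) are proved in Section 4. Section 5 gives
further applications.

\section{Sequences of production matrices}

If $P$ is lower triangular, then the product $PQ$ is defined for every
matrix $Q$, and the Cauchy--Binet formula
$(PQ)[I,K]=\sum_HP[I,H]\,Q[H,K]$ has finitely many nonzero terms. If
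$P$ and $Q$ are both TP, it shows that $PQ$ is TP and that
\begin{equation}\label{ineq+CB}
(PQ)[I,K]\geq P[I,H]\,Q[H,K]\qquad\text{whenever }|I|=|H|=|K|.
\end{equation}

Let $\mathcal{T}$ be the set of lower triangular TP matrices with
positive diagonal entries. It is closed under multiplication, and all
principal minors of its members are positive. We need two standard
kinds of members.

\begin{lem}\label{lem+bidiag}
Let $B$ be a lower bidiagonal matrix with positive diagonal entries.
\begin{itemize}
\item[\rm (i)] If its subdiagonal entries are nonnegative, then
$B\in\mathcal{T}$.
\item[\rm (ii)] If its subdiagonal entries are nonpositive, then
$B^{-1}\in\mathcal{T}$.
\end{itemize}
\end{lem}

\begin{proof}
After scaling the rows, we may assume that the diagonal entries are
$1$. Let $G_l(t)$ be the identity matrix with an additional entry $t$
in position $(l+1,l)$. It is TP for $t\geq0$, and
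$G_l(t)^{-1}=G_l(-t)$. If $t_0,t_1,\ldots$ are the subdiagonal entries
of $B$, then $B=G_0(t_0)G_1(t_1)\cdots G_{N-1}(t_{N-1})$ on the
indices $0,\ldots,N$. Both claims follow.
\end{proof}

It is well known that the successive images of a unit vector under a
TP production matrix form a TP matrix; see \cite{CLW152,CLW15} and
\cite[Section 9]{PSZ23}. The first part of the next lemma is the same
argument with a production matrix that is allowed to vary. The second
part will give strict inequalities. Put $e_0=(1,0,0,\ldots)^{T}$ and
$E_r=\{0,1,\ldots,r-1\}$, and write $K\pm1$ for the translates of a
set $K$.

\begin{lem}\label{lem+production}
Let $M_0,M_1,M_2,\ldots$ be lower triangular TP matrices. Let $U$ be
the matrix whose $k$th column is $M_0M_1\cdots M_{k-1}e_0$, the $0$th
column being $e_0$.
\begin{itemize}
\item[\rm (i)] The matrix $U$ is TP.
\item[\rm (ii)] If $M_i\in\mathcal{T}$ and $M_i[E_r+1,E_r]>0$ for all
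$i$ and $r$, then $U[E_r,K]>0$ for all $r$ and all sets $K$ of size
$r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U'$ be formed in the same way from $M_1,M_2,\ldots$. Then $U$
consists of the column $e_0$ followed by the columns of $M_0U'$.
Writing $I'=I\setminus\{0\}$ and $K'=K\setminus\{0\}$, we get
\begin{equation}\label{rec+minor}
U[I,K]=\begin{cases}
(M_0U')[I,K-1]&\text{if }0\notin K,\\
(M_0U')[I',K'-1]&\text{if }0\in K\text{ and }0\in I,\\
0&\text{if }0\in K\text{ and }0\notin I.
\end{cases}
\end{equation}
We prove each part by induction on $\max K$, for all sequences
$(M_i)_{i\geq0}$ at once. The case $K=\{0\}$ is clear.

(i) By the Cauchy--Binet formula, the right side of (\ref{rec+minor})
is a nonnegative combination of minors of $U'$ whose columns have
indices less than $\max K$. These minors are nonnegative by induction.

(ii) We apply (\ref{ineq+CB}) to (\ref{rec+minor}). If $0\notin K$,
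then
$$U[E_r,K]\geq M_0[E_r,E_r]\;U'[E_r,K-1].$$
If $0\in K$, then
$$U[E_r,K]\geq M_0[E_{r-1}+1,E_{r-1}]\;U'[E_{r-1},K'-1].$$
In both cases the first factor is positive by assumption and the
second by induction.
\end{proof}

\section{Total positivity of the triangles}

\subsection{Newton bases}

Fix $x_0<x_1<x_2<\cdots$. For $i,l\in\mathbb{N}$, define
$$w^{(i)}_l(x)=(x-x_i)(x-x_{i+1})\cdots(x-x_{i+l-1}),$$
with $w^{(i)}_0(x)=1$. These polynomials form the Newton basis for the
nodes $x_i,x_{i+1},\ldots$. Let
$$W=\big[w^{(0)}_l(x_n)\big]_{n,l\geq0}.$$
The total positivity of $W$ is known, see \cite{KMRR}. We include a
proof of the strict form that we use.

\begin{lem}\label{lem+Newton}
The matrix $W$ is $\Delta$STP.
\end{lem}

\begin{proof}
It is enough to work on the indices $0,\ldots,N$. Let $y$ be a
function on the nodes. For $0\leq j\leq N$, define a vector $y^{(j)}$
of divided differences by
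$$y^{(j)}_n=\begin{cases}y[x_0,\ldots,x_n]&\text{if }n\leq j,\\
y[x_{n-j},\ldots,x_n]&\text{if }n\geq j.\end{cases}$$
Newton's interpolation formula says that $y^{(0)}=Wy^{(N)}$. For
$j\geq1$ we have $y^{(j-1)}_n=y^{(j)}_n$ when $n<j$, and
$$y^{(j-1)}_n=y^{(j-1)}_{n-1}+(x_n-x_{n-j})\,y^{(j)}_n
\qquad\text{when }n\geq j.$$
Hence $y^{(j-1)}=J_jD_jy^{(j)}$. Here $D_j$ is the diagonal matrix
whose $n$th entry is $1$ for $n<j$ and $x_n-x_{n-j}$ for $n\geq j$.
The matrix $J_j$ is the inverse of the bidiagonal matrix with unit
diagonal and with $-1$ in the positions $(n,n-1)$ for $n\geq j$. Since
$y$ is arbitrary,
\begin{equation}\label{fac+W}
W=J_1D_1J_2D_2\cdots J_ND_N.
\end{equation}

The matrices $J_j$ are TP by Lemma \ref{lem+bidiag} and do not depend
on the nodes. So each minor of $W$ is a fixed polynomial with
nonnegative coefficients in the positive diagonal entries of the
$D_j$. If it is positive for one choice of nodes, it is therefore
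positive for all choices. For $x_n=n$ we have
$W=[\,l!\binom{n}{l}]_{n,l}$, and the Pascal triangle is $\Delta$STP
by a result of Gessel and Viennot \cite{GV85}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm+triangle}]
For a column vector $v=(v_l)_{l\geq0}$ and $n\geq i$, put
$$\langle v\rangle_{i,n}=\sum_{l\geq0}v_l\,w^{(i)}_l(x_n).$$
The terms with $l>n-i$ vanish, so the sum is finite.

Fix $i$ and let $n\geq i+1$. Let $X_i$ be the lower bidiagonal matrix
with diagonal $(x_{i+1},x_{i+2},\ldots)$ and with all subdiagonal
entries equal to $1$. From
$$x\,w^{(i+1)}_l(x)=x_{i+1+l}\,w^{(i+1)}_l(x)+w^{(i+1)}_{l+1}(x)$$
we get $x_n\langle v\rangle_{i+1,n}=\langle X_iv\rangle_{i+1,n}$ for
every $v$. Identify a real number with the corresponding scalar
matrix. By the hypotheses and Lemma \ref{lem+bidiag}, we have
$X_i-a\in\mathcal{T}$ for $a\in\mathcal{A}_i$ and
$(b-X_i)^{-1}\in\mathcal{T}$ for $b\in\mathcal{B}_i$. Thus the matrix
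$$R_i=\gamma_i\prod_{a\in\mathcal{A}_i}(X_i-a)
\prod_{b\in\mathcal{B}_i}(b-X_i)^{-1}$$
lies in $\mathcal{T}$, and
$\rho_i(x_n)\langle v\rangle_{i+1,n}=\langle R_iv\rangle_{i+1,n}$.

Let $Z$ be the shift matrix, $Z(v_0,v_1,\ldots)^T=(0,v_0,v_1,\ldots)^T$.
It is lower triangular and TP, and hence so is $M_i=ZR_i$. Since
$(x-x_i)w^{(i+1)}_l(x)=w^{(i)}_{l+1}(x)$, we obtain
\begin{equation}\label{step+Newton}
(x_n-x_i)\rho_i(x_n)\,\langle v\rangle_{i+1,n}
=\langle M_iv\rangle_{i,n}\qquad(n\geq i+1).
\end{equation}

Now let $n\geq k$. We start from $\langle e_0\rangle_{k,n}=1$ and use
(\ref{step+Newton}) for $i=k-1,\ldots,1,0$. This gives
\begin{equation}\label{eq+Tnk}
T_{n,k}=\langle M_0M_1\cdots M_{k-1}e_0\rangle_{0,n}.
\end{equation}
The vector $M_0\cdots M_{k-1}e_0$ vanishes in the positions
$0,\ldots,k-1$ and is positive in position $k$. In particular,
(\ref{eq+Tnk}) also holds for $n<k$, when both sides are zero. It
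follows that $T=WU$, where $U$ is the matrix of Lemma
\ref{lem+production}, and that $U\in\mathcal{T}$. If $I$ and $K$
satisfy $i_h\geq k_h$ for all $h$, then (\ref{ineq+CB}) and Lemma
\ref{lem+Newton} yield
$$T[I,K]\geq W[I,K]\;U[K,K]>0.$$
Thus $T$ is $\Delta$STP.
\end{proof}

\subsection{The Fuss--Narayana triangles}

For the reversed triangles we shall take $x_n=n$. For the triangles
themselves, the quotients of consecutive columns have poles at
negative values of $n$ when $m>1$. A fractional linear change of
variable moves these poles to the right of all the nodes.

\begin{prop}\label{prop+forward}
Let $m\geq1$ and $s>-1$ be real numbers.
\begin{itemize}
\item[\rm (i)] The matrix $\left[\binom{mn+s}{n-k}\right]_{n,k\geq0}$
is $\Delta$STP.
\item[\rm (ii)] If $\varepsilon\geq0$ and $(m-1)\varepsilon<s+1$, then
$\left[\binom{n+\varepsilon}{k}\binom{mn+s}{n-k}\right]_{n,k\geq0}$ is
$\Delta$STP.
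\end{itemize}
\end{prop}

\begin{proof}
In (i) we set $\varepsilon=0$. In both cases, choose
$\delta>\varepsilon$ with $(m-1)\delta<s+1$, and put
$$x_n=-\frac{1}{n+\delta}.$$
These nodes are increasing and negative. For all $n,k\geq0$ we have
$\binom{mn+s}{n}>0$ and
\begin{equation}\label{eq+quot}
\binom{mn+s}{n-k}=\binom{mn+s}{n}
\prod_{i=0}^{k-1}\frac{n-i}{(m-1)n+s+1+i}.
\end{equation}
For $i\in\mathbb{N}$, define
$$d_i=s+1+i-(m-1)\delta,\qquad b_i=\frac{m-1}{d_i},\qquad
a_i=-\frac{1}{i+\delta-\varepsilon}.$$
Then $d_i>0$, $b_i\geq0$ and $a_i\leq x_i<x_{i+1}$. Using
$n+\delta=-1/x_n$, we find
\begin{align*}
n-i&=(i+\delta)\,\frac{x_n-x_i}{-x_n},\\
n+\varepsilon-i&=(i+\delta-\varepsilon)\,\frac{x_n-a_i}{-x_n},\\
(m-1)n+s+1+i&=d_i\,\frac{b_i-x_n}{-x_n}.
\end{align*}
Divide the $n$th row of each matrix by $\binom{mn+s}{n}$. By
(\ref{eq+quot}), the matrices in (i) and (ii) become the matrix $T$ of
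Theorem \ref{thm+triangle} with
$$\rho_i(x)=\frac{i+\delta}{d_i}\cdot\frac{1}{b_i-x}
\quad\text{and}\quad
\rho_i(x)=\frac{(i+\delta)(i+\delta-\varepsilon)}{(i+1)\,d_i}\cdot
\frac{x-a_i}{(0-x)(b_i-x)},$$
respectively. The poles $0$ and $b_i$ exceed every node, so that
theorem applies.
\end{proof}

From now on, let $\varepsilon=1$ in type $A$ and $\varepsilon=0$ in
type $B$. The two definitions in (\ref{def+FN}) then take the common
form
\begin{equation}\label{def+unified}
F(n,k)=\frac{1}{(n+1)^{\varepsilon}}\binom{n+\varepsilon}{k}
\binom{mn+m\varepsilon}{n-k}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm+main} (i) and (ii)]
(i) This follows from (\ref{def+unified}) and Proposition
\ref{prop+forward} (ii) with $s=m\varepsilon$.

(ii) By (\ref{def+unified}), for all $n,k\geq0$,
\begin{equation}\label{eq+reversed}
F(n,n-k)=\frac{1}{k!\,(k+\varepsilon)!}
\prod_{i=0}^{k-1}(n-i)\big(m(n+\varepsilon)-i\big).
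\end{equation}
Take $x_n=n$ and $\rho_i(x)=m(x+\varepsilon)-i$ in Theorem
\ref{thm+triangle}. The only zero of $\rho_i$ is $i/m-\varepsilon$,
which is less than $x_{i+1}=i+1$ because $m\geq1$.
\end{proof}

\begin{rem}
Both statements fail for $0<m<1$. Indeed, choose $n$ so large that
$k=\lfloor m(n+\varepsilon)\rfloor+2$ is at most $n$, and such that
$m(n+\varepsilon)$ is not an integer. Then exactly one factor in
(\ref{eq+reversed}) is negative and none is zero, so $F(n,n-k)<0$.
\end{rem}

\section{Strict total positivity of the squares}

\subsection{The row index as a differential operator}

In this section $m$ is a positive integer. We identify a series
$G(u)=\sum_{l\geq0}g_lu^l$ in $\mathbb{R}[[u]]$ with the column vector
$(g_l)_{l\geq0}$, so that lower triangular matrices act on
$\mathbb{R}[[u]]$. Multiplication by $G$ is given by the Toeplitz
matrix $\Gamma(G)=[g_{i-j}]_{i,j\geq0}$. By Lemma \ref{lem+bidiag},
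\begin{equation}\label{eq+two+Toeplitz}
\Gamma(1+u)\in\mathcal{T},\qquad
\Gamma\Big(\frac{1}{1-(m-1)u}\Big)\in\mathcal{T}.
\end{equation}

For $n\in\mathbb{N}$ and $\sigma\in\mathbb{R}$, define the linear
functional
$$\Lambda^{\sigma}_n(G)=[u^n]\,(1+u)^{mn+\sigma}G(u).$$
It satisfies
\begin{equation}\label{eq+Lambda}
\Lambda^{\sigma}_n(u^l)=\binom{mn+\sigma}{n-l},\qquad
\Lambda^{\sigma}_n\big((1+u)^mG\big)=\Lambda^{\sigma+m}_n(G).
\end{equation}
For $c\in\mathbb{R}$, let $B_{\sigma,c}$ be the lower bidiagonal
matrix defined by
$$B_{\sigma,c}\,u^l=(l+c)\,u^l+\big(l+\sigma+1-(m-1)c\big)\,u^{l+1},$$
and put
$$P_{\sigma,c}=B_{\sigma,c}\;\Gamma\Big(\frac{1}{1-(m-1)u}\Big).$$
The point of the next lemma is that $P_{\sigma,c}$ does not depend on
$n$.

\begin{lem}\label{lem+index}
\begin{itemize}
\item[\rm (i)] For all $n\in\mathbb{N}$ and $G\in\mathbb{R}[[u]]$,
$$(n+c)\,\Lambda^{\sigma}_n(G)=\Lambda^{\sigma}_n(P_{\sigma,c}\,G).$$
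\item[\rm (ii)] If $c>0$ and $(m-1)c\leq\sigma+1$, then
$P_{\sigma,c}\in\mathcal{T}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $H=G/(1-(m-1)u)$ and $V=(1+u)^{mn+\sigma+1}H$. The identity
$n[u^n]V=[u^n]\,uV'$ reads
$$n\,\Lambda^{\sigma}_n\big((1+u)H\big)
=\Lambda^{\sigma}_n\big((mn+\sigma+1)uH+(1+u)uH'\big).$$
We move the term $mn\,uH$ to the left side. Since $(1+u-mu)H=G$, this
gives
$$n\,\Lambda^{\sigma}_n(G)
=\Lambda^{\sigma}_n\big((\sigma+1)uH+(1+u)uH'\big).$$
Adding $c\,\Lambda^{\sigma}_n(G)=\Lambda^{\sigma}_n(cH-(m-1)c\,uH)$,
we obtain
$$(n+c)\,\Lambda^{\sigma}_n(G)
=\Lambda^{\sigma}_n\Big(uH'+cH+u\big(uH'+(\sigma+1-(m-1)c)H\big)\Big).$$
The argument on the right is $B_{\sigma,c}H=P_{\sigma,c}\,G$.

(ii) Under these conditions $B_{\sigma,c}$ has a positive diagonal and
a nonnegative subdiagonal. Now use Lemma \ref{lem+bidiag} and
(\ref{eq+two+Toeplitz}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm+square}]
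For $i\in\mathbb{N}$, put $\sigma_i=s+mi$ and
\begin{equation}\label{def+Mi}
M_i=\Gamma(1+u)^m\prod_{c\in\mathcal{C}_i}P_{\sigma_{i+1},c},
\end{equation}
where the last product is taken in any order. By (\ref{eq+Lambda}) and
Lemma \ref{lem+index} (i),
$$\Lambda^{\sigma_i}_n(M_iG)=\pi_i(n)\,\Lambda^{\sigma_{i+1}}_n(G)$$
for every series $G$. The vector $e_0$ corresponds to the series $1$.
Applying the last identity for $i=0,1,\ldots,k-1$, we get
$$\Lambda^{s}_n(M_0M_1\cdots M_{k-1}e_0)
=\Lambda^{\sigma_k}_n(1)\prod_{i=0}^{k-1}\pi_i(n)
=\binom{m(n+k)+s}{n}\prod_{i=0}^{k-1}\pi_i(n).$$
In matrix form this is
\begin{equation}\label{fac+S}
S=LU,\qquad L=\left[\binom{mn+s}{n-l}\right]_{n,l\geq0},
\end{equation}
where $U$ is the matrix with columns $M_0\cdots M_{k-1}e_0$.

We check the hypotheses of Lemma \ref{lem+production} (ii). Condition
(\ref{cond+c}) says that $c>0$ and $(m-1)c\leq\sigma_{i+1}+1$ for
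$c\in\mathcal{C}_i$. So all the factors in (\ref{def+Mi}) belong to
$\mathcal{T}$. Since $m\geq1$, we may write $M_i=\Gamma(1+u)Q_i$ with
$Q_i\in\mathcal{T}$. The submatrix of $\Gamma(1+u)$ with rows $E_r+1$
and columns $E_r$ is upper triangular with unit diagonal. Hence, by
(\ref{ineq+CB}),
$$M_i[E_r+1,E_r]\geq\Gamma(1+u)[E_r+1,E_r]\;Q_i[E_r,E_r]
=Q_i[E_r,E_r]>0.$$

Lemma \ref{lem+production} now shows that $U$ is TP and that
$U[E_r,K]>0$ for every set $K$ of size $r$. By Proposition
\ref{prop+forward} (i), the matrix $L$ is TP and $L[I,E_r]>0$ for
every set $I$ of size $r$. Therefore
$$S[I,K]\geq L[I,E_r]\;U[E_r,K]>0,$$
and $S$ is STP.
\end{proof}

\subsection{The Fuss--Narayana squares}

\begin{proof}[\bf Proof of Theorem \ref{thm+main} (iii)]
By (\ref{def+unified}), we have in both types
\begin{align*}
F(n+k,k)&=\frac{(n+k)!}{k!\,(n+\varepsilon)!}
\binom{m(n+k)+m\varepsilon}{n}\\
&=\frac{1}{k!\,(n+1)^{\varepsilon}}\binom{m(n+k)+m\varepsilon}{n}
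\prod_{i=0}^{k-1}(n+i+1).
\end{align*}
Up to positive row and column factors, this is the matrix $S$ of
Theorem \ref{thm+square} with $s=m\varepsilon$ and
$\mathcal{C}_i=\{i+1\}$. Condition (\ref{cond+c}) holds because
$(m-1)(i+1)\leq m(i+1)$. Hence the square is STP.
\end{proof}

\begin{rem}
Wang and Yang \cite[Section 4]{WY18} also asked for a lattice path
approach to the Narayana matrices. The factorizations $T=WU$ and
$S=LU$ provide one, with weights, since bidiagonal matrices are path
matrices of planar networks. For example, let $m=1$ in (\ref{fac+S}),
with $s=\varepsilon$ and $\mathcal{C}_i=\{i+1\}$. Then
$L=[\binom{n+\varepsilon}{l+\varepsilon}]_{n,l}$ counts the usual
lattice paths. The entry $U_{l,k}$ is the total weight of the paths
from $(-2k,0)$ to $(0,l)$ with steps $(1,0)$ and $(1,1)$. Here the two
steps leaving $(-2i-2,h)$ have weights $h+i+1$ and
$h+i+2+\varepsilon$, respectively, and all other steps have weight
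$1$.
\end{rem}

\begin{rem}
We needed $m$ to be an integer only for the total positivity of
$\Gamma((1+u)^m)$. We do not know whether Theorem \ref{thm+main} (iii)
holds for all real $m\geq1$. The paper \cite{WY18} also contains a
separate conjecture on the Eulerian square, which we do not treat.
\end{rem}

\section{Applications}

\subsection{Products of binomial coefficients}

The two criteria allow any finite number of factors in $\rho_i$ and
$\pi_i$. So they apply to many entrywise products, although entrywise
multiplication does not preserve total positivity in general.

\begin{prop}\label{prop+products}
Let $p,q\in\mathbb{N}$.
\begin{itemize}
\item[\rm (i)] If $\alpha_h\geq1$, $\lambda_h>0$ and
$\beta_h,\mu_h\geq0$ are real numbers, then the matrix
$$\left[\binom{n}{k}\prod_{h=1}^{p}\binom{\alpha_hn+\beta_h}{k}
\prod_{h=1}^{q}\binom{\lambda_hn+\mu_h+k}{k}\right]_{n,k\geq0}$$
is $\Delta$STP.
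\item[\rm (ii)] Let $m$ be a positive integer and $s>-1$. If $c_h>0$
and $(m-1)c_h\leq m+s+1$ for $1\leq h\leq p$, then the matrix
$$\left[\binom{m(n+k)+s}{n}\prod_{h=1}^{p}(c_h)_{n+k}\right]_{n,k\geq0}$$
is STP, where $(c)_j=c(c+1)\cdots(c+j-1)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Apply Theorem \ref{thm+triangle} with $x_n=n$ and
$$\rho_i(x)=\frac{1}{(i+1)^{p+q+1}}\prod_{h=1}^{p}(\alpha_hx+\beta_h-i)
\prod_{h=1}^{q}(\lambda_hx+\mu_h+i+1).$$
All zeros of $\rho_i$ are real and at most $i$.

(ii) We have $(c)_{n+k}=(c)_n\prod_{i=0}^{k-1}(n+c+i)$. Apply Theorem
\ref{thm+square} with $\mathcal{C}_i=\{c_1+i,\ldots,c_p+i\}$.
Condition (\ref{cond+c}) follows from the assumption on $c_h$ and the
inequality $(m-1)i\leq mi$.
\end{proof}

Part (i) covers the triangles with entries
$$\binom{n}{k}^2\binom{n+k}{k}\qquad\text{and}\qquad
\binom{n}{k}^2\binom{n+k}{k}^2,$$
whose row sums are the two sequences of Ap\'ery numbers. It also
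covers the numbers
$$\frac{1}{k+1}\binom{n}{k}\binom{m(n+1)+k+1}{k}\qquad\text{and}\qquad
\binom{n}{k}\binom{mn+k}{k}$$
of $k$-element faces in the generalized cluster complexes of types
$A_n$ and $B_n$ of Fomin and Reading \cite{FR05}. Finally, take $q=0$,
$\alpha_h=1$ and $\beta_h=h$ in (i), and $m=1$, $s=0$ and $c_h=h+1$ in
(ii). Up to row and column factors, the resulting matrices are the
Hoggatt triangles and squares. This recovers the theorem of Mao and
Shi \cite{MS26} on their total positivity, with strict inequalities.

\subsection{Squares of exponential Riordan arrays}

A power series $A(u)$ is called a {\it P\'olya frequency series} if
$\Gamma(A)$ is TP. Suppose that $A(0)>0$, and let $f(t)$ be the formal
solution of $f'=A(f)$ with $f(0)=0$. The exponential Riordan array
$R=(1,f)$ has the entries
$$R_{n,k}=\frac{n!}{k!}\,[t^n]f(t)^k.$$
P\'etr\'eolle and Sokal \cite{PS21} and Zhu \cite{Zhu21} proved that
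$R$ is TP whenever $A$ is a P\'olya frequency series. Lemma
\ref{lem+production} carries this over to the square of $R$.

\begin{prop}\label{prop+Riordan}
If $A$ is a P\'olya frequency series with $A(0)>0$, then
$[R_{n+k,k}]_{n,k\geq0}$ is TP.
\end{prop}

\begin{proof}
Let $\mathcal{D}=A(u)\frac{d}{du}$, so that
$\frac{d}{dt}G(f(t))=(\mathcal{D}G)(f(t))$ for every series $G$. For
$i\in\mathbb{N}$ we have
$$\mathcal{D}(u^{i+1}G)=u^i\,M_iG,\qquad\text{where }
M_i=\Gamma(A)\operatorname{diag}(i+1,i+2,\ldots)\in\mathcal{T}.$$
Hence $\mathcal{D}^ku^k=M_0M_1\cdots M_{k-1}e_0=\sum_lU_{l,k}u^l$, and
$U$ is TP by Lemma \ref{lem+production}. Consequently,
$$k!\,R_{n+k,k}=\frac{d^n}{dt^n}(\mathcal{D}^ku^k)(f(t))\Big|_{t=0}
=\sum_{l=0}^nR_{n,l}\;l!\;U_{l,k}.$$
The right side is the $(n,k)$ entry of a product of three TP matrices.
\end{proof}

For $A=e^u$, the numbers $R_{n,k}$ are the signless Stirling numbers
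of the first kind. For $A=e^u/(1-u)$, they count forests of $k$ rooted
trees on $n$ labeled vertices. The squares of both arrays are
therefore TP. For $A=(1+u)^{m+1}/(1-(m-1)u)$ we have $f=t(1+f)^m$, and
Lagrange inversion gives $R_{n+k+1,k+1}=(n+1)!\,F_A(n+k,k)$. This is a
second proof that the minors of the Fuss--Narayana square of type $A$
are nonnegative.

\end{document}
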